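\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathcal S}
\newcommand{\TXa}{\T_X^a}
\newcommand{\EXa}{\mathcal E_X^a}
\newcommand{\gR}{\mathscr R}
\newcommand{\gL}{\mathscr L}
\newcommand{\gH}{\mathscr H}
\newcommand{\gD}{\mathscr D}
\newcommand{\gK}{\mathscr K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Lam}{\Lambda}
\newcommand{\set}[2]{\{#1:#2\}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\im}{im}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
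\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Variants of finite full transformation semigroups\\ via retractions and sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a$ be a transformation of a finite set $X$, with image $A$, and let $\TXa$ be the semigroup of all transformations of $X$ under the product $f\star g=fag$. Dolinka and East proved that its regular part $\Reg(\TXa)$ is an inflation of the full transformation semigroup $\T_A$, and found its rank. We give short proofs of these theorems. Each regular element is written as a composite $utv$ of a retraction, an element of $\T_A$ and a section, and the product becomes $(utv)\star(u't'v')=u(tt')v'$. The same rule yields their results on the idempotent generated subsemigroup and on the ideals of $\Reg(\TXa)$.
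\end{abstract}

\section{Introduction}\label{sect:intro}

Generation in a finite full transformation semigroup $\T_X$ is well understood. Howie showed that the idempotents generate every singular map \cite{Howie1966}, and he determined the smallest sets of idempotents that do so \cite{Howie1978}. The ranks of the singular part and of the other proper ideals were found by Gomes and Howie \cite{GH} and by Howie and McFadden \cite{HM}. The same questions can be asked of the \emph{variant} $\TXa$, in which a fixed map $a$ is inserted between the factors of each product. Such operations were studied by Magill \cite{Magill}, and in arbitrary semigroups by Hickey \cite{Hickey} and by Khan and Lawson \cite{KL}; see also \cite[Chapter~13]{GM}.

Dolinka and East answered these questions in \cite{DE}. Put $n=|X|$, $A=\im(a)$ and $r=|A|$. The central results of that article concern the subsemigroup $P=\Reg(\TXa)$ of regular elements. The first describes exactly how the Green's classes of $\T_A$ are subdivided to give those of $P$ \cite[Theorem~5.7]{DE}, and the second states that $\rank(P)=r^{n-r}+1$ when $1<r<n$ \cite[Theorem~5.18]{DE}. The route taken there passes through Green's relations on arbitrary variants, a theorem of Khan and Lawson, and two semigroups of maps with restricted range or kernel. The rank calculation also needs a formula for the rank of a rectangular group, an explicit construction of idempotents, and an estimate proved by calculus. The results were later extended to sandwich semigroups in categories \cite{Sand1,Sand2}, where they follow from a general theory of pullback products and of domination by mid-identities. The recent work \cite{DER} on the congruences of $P$ draws on both treatments, and a description of $P$ by cross-connections is given in \cite{AM}.

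Our purpose is to prove the theorems directly. We factor $a$ as a surjection $\pi:X\to A$ followed by the inclusion $\iota:A\to X$, and let $U$ and $V$ be the sets of one-sided inverses of $\iota$ and $\pi$. Then
\[
P=U\T_AV\qquad\text{and}\qquad (utv)\star(u't'v')=u(tt')v'.
\]
All calculations in $P$ thereby take place in the middle factor. The two central theorems need only textbook facts about $\T_A$, and none of the intermediate theory listed above.

Coordinates of this kind have precedents. The closest is in the later article of Dolinka and East on matrices \cite[Section~5]{DE2}, where block matrices are used to present the regular part of a linear sandwich semigroup as a quotient of a semigroup of triples with the same multiplication; compare Thrall \cite{Thrall}. Our factorisation is the analogue for mappings, and is an instance of a Rees matrix cover in the spirit of McAlister \cite{McA}. It also makes explicit the fact that elements of $P$ with the same image in $\T_A$ differ by idempotent factors on either side \cite[Lemma~5.16]{DE}. The contribution here is to establish the factorisation first, from the definition of regularity, and to derive the structure and generation of $P$ from it. The structure theorems and formulae themselves are those of \cite{DE}.

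Section~\ref{sect:TA} lists the facts we quote. Section~\ref{sect:TXa} establishes the factorisation (Proposition~\ref{prop:P}). In Section~\ref{sect:Reg} we prove the inflation theorem (Theorem~\ref{thm:inflation}) and the rank formula (Theorem~\ref{thm:rankP}). Sections~\ref{sect:E} and~\ref{sect:ideals} treat the idempotent generated subsemigroup (Theorems~\ref{thm:E} and~\ref{thm:rankE}) and the ideals of $P$ (Theorem~\ref{thm:ideals}). No result of \cite{DE} or its sequels is assumed.

\section{Transformation semigroups}\label{sect:TA}

This section fixes notation and states the classical results to be used. Maps act on the right and are composed from left to right. The rank of a map is the size of its image. The rank of a semigroup is the least size of a generating set, and its idempotent rank is the least size of a generating set of idempotents. We use Green's relations $\gR,\gL,\gH,\gD$ as in \cite{Howie}, and recall that an $\gH$-class is a group precisely when it contains an idempotent. A $k\times l$ \emph{rectangular band} is a product of a $k$-set and an $l$-set with multiplication $(i,j)(i',j')=(i,j')$. Stirling numbers of the second kind are written $S(r,m)$.

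Let $A$ be a set of size $r\geq1$. We write $\Sym_A$ for the symmetric group, $1$ for its identity, $\Sing_A=\T_A\sm\Sym_A$, and $I_m=\set{t\in\T_A}{\rank(t)\leq m}$. The following can be found in \cite{GM,Howie}.

\begin{prop}\label{prop:TA}
\leavevmode
\begin{enumerate}
\item The semigroup $\T_A$ is regular. Two elements are $\gR$-, $\gL$- or $\gD$-related if and only if they have the same kernel, image or rank, respectively.
\item If $t\in\T_A$ has rank $m$, then $\T_At\T_A=I_m$ and $|H_t|=m!$. If $H_t$ is a group, then $H_t\cong\Sym_m$.
\item Two elements suffice to generate $\Sym_A$. If $r\geq2$, then $\T_A$ is generated by $\Sym_A$ and any one map of rank $r-1$.
\end{enumerate}
\end{prop}

The next two theorems are needed only in Sections~\ref{sect:E} and~\ref{sect:ideals}, where they play the same role as in \cite{DE}. For distinct $x,y\in A$, let $\varepsilon_{xy}$ send $y$ to $x$ and fix all other points. For $r\geq3$, put $\rho_r=\binom r2$ and let $\mathbb T_A$ be the set of strongly connected tournaments on $A$. For $r=2$, put $\rho_2=2$ and let the only member of $\mathbb T_A$ be the digraph with an edge in each direction. We identify a digraph with its set of edges.

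\begin{thm}[Howie \cite{Howie1966,Howie1978}; Gomes and Howie \cite{GH}]\label{thm:Howie}
Let $r\geq2$. The idempotents of $\T_A$ generate $\{1\}\cup\Sing_A$, and $\rank(\Sing_A)=\idrank(\Sing_A)=\rho_r$. The idempotent generating sets of $\Sing_A$ of size $\rho_r$ are the sets $\set{\varepsilon_{xy}}{(x,y)\in\Gamma}$ with $\Gamma\in\mathbb T_A$.
\end{thm}

\begin{thm}[Howie and McFadden \cite{HM}]\label{thm:HM}
If $1<m<r$, then $I_m$ is generated by a set of $S(r,m)$ idempotents of rank $m$.
\end{thm}

\section{The variant semigroup $\TXa$}\label{sect:TXa}

We now introduce the coordinates and show that they describe exactly the regular elements. Fix a set $X$ of size $n$ and a map $a\in\T_X$ with image $A$ and rank $r$. We do not need $a$ to be idempotent. Write $f\star g=fag$, let $\la W\ra_a$ be the subsemigroup of $\TXa=(\T_X,\star)$ generated by $W$, and put
\[
P=\Reg(\TXa)=\set{f\in\T_X}{f=f\star g\star f\text{ for some }g\in\T_X}.
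\]
For $x\in A$ and $I\sub A$, put $\lambda_x=|xa^{-1}|$, $\Lam_I=\prod_{x\in I}\lambda_x$ and $\Lam=\Lam_A$.

Let $\pi:X\to A$ be given by $x\pi=xa$, and let $\iota:A\to X$ be the inclusion, so that $a=\pi\iota$. Define
\[
U=\set{u:X\to A}{\iota u=1}\qquad\text{and}\qquad V=\set{v:A\to X}{v\pi=1}.
\]
A \emph{retraction} $u\in U$ fixes $A$ pointwise and is otherwise arbitrary. A \emph{section} $v\in V$ picks one point from each set $xa^{-1}$. Throughout, the letters $u$ and $v$, with or without decoration, denote members of $U$ and $V$. For $t,t'\in\T_A$ we have
\begin{equation}\label{eq:prod}
(utv)\star(u't'v')=ut(v\pi)(\iota u')t'v'=u(tt')v'.
\end{equation}
For $f\in\T_X$, put $\ol f=\iota f\pi\in\T_A$; this is the restriction of $fa$ to $A$. Then
\begin{equation}\label{eq:read}
f=utv\quad\Longrightarrow\quad f\pi=ut,\qquad \iota f=tv,\qquad \ol f=t.
\end{equation}
Also $\rank(utv)=\rank(t)$, because $u$ is surjective and $v$ is injective.

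\begin{prop}\label{prop:P}
We have $P=U\T_AV$. Hence $P$ is a regular subsemigroup of $\TXa$, and $\phi:P\to\T_A:f\mapsto\ol f$ is an epimorphism.
\end{prop}

\begin{proof}
Given $t\in\T_A$, choose $s\in\T_A$ with $tst=t$. Then $(utv)\star(usv)\star(utv)=utv$, so $utv\in P$.

Conversely, suppose $f=fagaf$. Then $Xf=Af$, so there is a retraction $u$ sending each $x\in X\sm A$ to a point of $A$ with the same image under $f$. This says that $f=u\iota f$. Also, $agaf$ fixes $Xf$ pointwise, so $\pi$ is injective on $Xf$, and there is a section $v$ whose image contains $Xf$. This says that $f=f\pi v$. Thus $f=u\iota f\pi v=u\ol fv$. The remaining claims follow from \eqref{eq:prod} and \eqref{eq:read}.
\end{proof}

The fibre of $\phi$ over $t$ is therefore $UtV$. The next lemma arranges it as a grid, with rows indexed by $Ut$ and columns by $tV$.

\begin{lemma}\label{lem:grid}
Let $t\in\T_A$ have rank $m$ and image $I$.
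\begin{enumerate}
\item $utv=u'tv'$ if and only if $ut=u't$ and $tv=tv'$.
\item $|Ut|=m^{n-r}$ and $|tV|=\Lam_I$.
\item If $m\geq2$, then $|tV|\leq|Ut|$.
\end{enumerate}
In particular, if $t$ is a permutation, then $utv$ determines $u$ and $v$. Moreover $|U|=r^{n-r}$ and $|V|=\Lam$, and $|V|\leq|U|$ if $r\geq2$.
\end{lemma}

\begin{proof}
(i) One direction is \eqref{eq:read}. For the other, $utv=u'tv=u'tv'$.

(ii) The members of $Ut$ are the extensions of $t$ to a map $X\to I$. A member of $tV$ amounts to a choice of one point $xv\in xa^{-1}$ for each $x\in I$.

(iii) Since $\lambda_x\leq2^{\lambda_x-1}$ and $\sum_{x\in A}(\lambda_x-1)=n-r$, we have $\Lam_I\leq2^{n-r}\leq m^{n-r}$.
\end{proof}

By \eqref{eq:prod} and \eqref{eq:read}, the element $utv$ is a $\star$-idempotent if and only if $t$ is an idempotent. In that case the grid $UtV$ is an $m^{n-r}\times\Lam_I$ rectangular band. Rule \eqref{eq:prod} also gives
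\begin{equation}\label{eq:gen}
\la UFV\ra_a=U\la F\ra V\qquad\text{for all }F\sub\T_A.
\end{equation}

For completeness we include the rank of $\TXa$ itself, which is not used later. The induction is that of \cite[Theorem~4.6]{DE}, but no information about Green's relations is required.

\begin{thm}\label{thm:rankTXa}
If $r<n$, then $M=\set{f\in\T_X}{\rank(f)>r}$ generates $\TXa$ and lies in every generating set. So $\rank(\TXa)=\sum_{m=r+1}^nS(n,m)\binom nm m!$.
\end{thm}

\begin{proof}
Every $\star$-product has rank at most $r$, so $M$ lies in every generating set. Let $\rank(f)=m\leq r$, and assume inductively that $\la M\ra_a$ contains all maps of larger rank. Choose $x\neq x'$ with $xf=x'f$, and $y\neq y'$ with $ya=y'a$. Choose $p\in\Sym_X$ with $Xfp\sub A$ and $xfp=ya$, and a section $v$ with $(ya)v=y'$. Define $g$ by $xg=y$ and $zg=(zfp)v$ for $z\neq x$. Then $\rank(g)=m+1$ and $ga=fp$, so $f=g\star p^{-1}\in\la M\ra_a$.
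\end{proof}

\section{The regular semigroup $\Reg(\TXa)$}\label{sect:Reg}

This section contains the two central theorems. For $\gK\in\{\gR,\gL,\gH,\gD\}$, we write $\gK^a$ for the corresponding relation on $P$, and $K^a_f$ for the class of $f\in P$. The $\gK$-class of $t$ in $\T_A$ is $K_t$. If $\ol f=t$, we put $\wh K_f=K_t\phi^{-1}=UK_tV$.

\begin{lemma}\label{lem:Green}
If $f=utv$, then
\[
R^a_f=uR_tV,\qquad L^a_f=UL_tv,\qquad H^a_f=uH_tv,\qquad D^a_f=UD_tV.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:prod}, the principal right ideal of $f$ is $f\star P=u(t\T_A)V$. Every member of $uR_tV$ generates this same right ideal. Conversely, any $g\in R^a_f$ lies in $f\star P$, so $g=usv'$ for some $s$ and $v'$, and $s=\ol g\in R_t$ because $\phi$ is a homomorphism. This proves the first formula, and the second is symmetric.

If $g$ lies in both classes, then $g=usv'=u'sv$ with $s=\ol g\in H_t$. Here $us=u's$, so $g=usv$. This gives the third formula. Finally, $D^a_f$ is the union of the classes $L^a_{usv'}=UL_sv'$ over $s\in R_t$ and $v'\in V$, which is $UD_tV$.
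\end{proof}

\begin{thm}[{\cite[Theorem 5.7]{DE}}]\label{thm:inflation}
Let $f\in P$ have rank $m$, and put $t=\ol f$ and $I=\im(t)$.
\begin{enumerate}
\item $\wh R_f$ consists of $m^{n-r}$ $\gR^a$-classes.
\item $\wh L_f$ consists of $\Lam_I$ $\gL^a$-classes.
\item $\wh H_f$ consists of $m^{n-r}\Lam_I$ $\gH^a$-classes. Each has $m!$ elements and is mapped bijectively onto $H_t$ by $\phi$.
\item If $H_t$ is not a group, then none of these $\gH^a$-classes is a group.
\item If $H_t$ is a group, then each of them is a group isomorphic to $\Sym_m$, and $\wh H_f$ is isomorphic to the direct product of $\Sym_m$ and an $m^{n-r}\times\Lam_I$ rectangular band.
\item $\wh D_f=D^a_f$ is the set $D^a_m$ of all elements of $P$ of rank $m$. The numbers of $\gR^a$-, $\gL^a$- and $\gH^a$-classes in it are, respectively,
\[
m^{n-r}S(r,m),\qquad \sum_{J\sub A,\ |J|=m}\Lam_J,\qquad m^{n-r}S(r,m)\sum_{J\sub A,\ |J|=m}\Lam_J.
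\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Green}, the classes in (i), (ii) and (iii) are the sets $uR_tV$, $UL_tv$ and $uH_tv$, as $u$ and $v$ vary. They meet the grid $UtV$ in the row $utV$, the column $Utv$ and the single point $utv$, respectively. So they correspond bijectively to the rows, columns and points of the grid, and these are counted by Lemma~\ref{lem:grid}. The restriction of $\phi$ to $uH_tv$ has inverse $s\mapsto usv$. This proves (i)--(iii).

The class $uH_tv$ contains an idempotent if and only if $H_t$ does, and then $\phi$ restricts to an isomorphism between them. This proves (iv) and the first half of (v). If $e$ is the identity of $H_t$, consider
\[
UeV\times H_t\to\wh H_f:(uev,s)\mapsto usv.
\]
This map is well defined, since $usv=(ue)s(ev)$. It is an epimorphism by \eqref{eq:prod}, and both sides have $m^{n-r}\Lam_I\,m!$ elements. So it is an isomorphism, and (v) follows.

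The equality in (vi) is the last formula of Lemma~\ref{lem:Green}. The class $D_t$ has $S(r,m)$ $\gR$-classes, and one $\gL$-class for each $m$-subset $J$ of $A$. Summing (i)--(iii) over the classes in $D_t$ gives the three numbers.
\end{proof}

\begin{cor}
We have $\displaystyle|P|=\sum_{m=1}^rm!\,m^{n-r}S(r,m)\sum_{J\sub A,\ |J|=m}\Lam_J$. \qed
\end{cor}

We turn to generation. The following criterion serves both for $P$ and for its idempotent generated subsemigroup. It adapts the familiar observation that a generating set of a rectangular group must meet every row and every column; see \cite{Ruskuc}. We write $\ol W=W\phi$.

\begin{lemma}\label{lem:gen}
Let $T$ be a subsemigroup of $\T_A$ containing $1$. A subset $W$ of $UTV$ generates $UTV$ if and only if
\begin{enumerate}
\item $\ol W$ generates $T$, and
\item every $u\in U$ and every $v\in V$ occurs as an outer factor of some element of $W$ of rank $r$.
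\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $W$ generates $UTV$. Applying $\phi$ gives (i). Write $u1v$ as a product of elements $u_1t_1v_1,\ldots,u_kt_kv_k$ of $W$. Then $u1v=u_1(t_1\cdots t_k)v_k$, so all the $t_i$ are permutations, $u_1=u$ and $v_k=v$. This gives (ii).

Conversely, assume (i) and (ii), and let $utv\in UTV$. Choose elements $usv'$ and $u's'v$ of $W$ with $s,s'\in\Sym_A$. The inverses of $s$ and $s'$ are powers of $s$ and $s'$, so they lie in $T$. By (i), some $h\in\la W\ra_a$ has $\ol h=s^{-1}t(s')^{-1}$. Then $utv=(usv')\star h\star(u's'v)$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.18]{DE}}]\label{thm:rankP}
If $1<r<n$, then $\rank(P)=r^{n-r}+1$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:gen} with $T=\T_A$. A generating set has at least $|U|=r^{n-r}$ elements of rank $r$ by (ii), and an element of smaller rank by (i).

Since $|V|\leq|U|$, there is a surjection $U\to V:u\mapsto v_u$. Since $|U|\geq2$, there is a family $(s_u)_{u\in U}$ of permutations generating $\Sym_A$. The $|U|$ elements $us_uv_u$, together with any element of $P$ of rank $r-1$, satisfy (i) and (ii).
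\end{proof}

The pullback description of $P$ \cite[Propositions~5.4 and~5.5]{DE} was not needed above, but it can be read from the same coordinates. Under ordinary composition, $\T_Xa$ is the semigroup of maps with image inside $A$, and $a\T_X$ is the semigroup of maps whose kernel contains that of $a$.

\begin{prop}\label{prop:pullback}
We have $\Reg(\T_Xa)=U\T_A\iota$ and $\Reg(a\T_X)=\pi\T_AV$. The maps $\phi_1:ut\iota\mapsto t$ and $\phi_2:\pi tv\mapsto t$ are epimorphisms from these semigroups onto $\T_A$, and $f\mapsto(fa,af)$ is an isomorphism from $P$ onto $\set{(g,h)}{g\phi_1=h\phi_2}$.
\end{prop}

\begin{proof}
The maps $f\mapsto fa$ and $f\mapsto af$ are homomorphisms from $\TXa$ to $\T_Xa$ and $a\T_X$. They send $utv$ to $ut\iota$ and $\pi tv$, which are therefore regular. Conversely, let $p:X\to A$ and $q:A\to X$. If $p\iota$ is regular in $\T_Xa$, then $Xp=Ap$. If $\pi q$ is regular in $a\T_X$, then $\pi$ is injective on $Aq$. As in Proposition~\ref{prop:P}, these conditions give $p=u(\iota p)$ and $q=(q\pi)v$ for suitable $u$ and $v$. This proves the two equalities.

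The maps $\phi_1,\phi_2$ are well-defined epimorphisms because $\iota u=v\pi=1$, with $\iota$ injective and $\pi$ surjective. The homomorphism $utv\mapsto(ut\iota,\pi tv)$ has the stated image, and is injective by Lemma~\ref{lem:grid}(i).
\end{proof}

\section{The idempotent generated subsemigroup}\label{sect:E}

From now on, $1<r<n$. In this section we describe the subsemigroup $\EXa$ generated by the idempotents of $\TXa$, and find and count its smallest idempotent generating sets. Put $D=D^a_r=U\Sym_AV$. The idempotents of $D$ form the rectangular band $U1V$.

\begin{thm}[{\cite[Theorem 6.4]{DE}}]\label{thm:E}
We have $\EXa=U(\{1\}\cup\Sing_A)V=U1V\cup(P\sm D)$.
\end{thm}

\begin{proof}
Idempotents are regular, so the idempotents of $\TXa$ are the elements $uev$ with $e^2=e$ in $\T_A$. Now apply \eqref{eq:gen} and Theorem~\ref{thm:Howie}.
\end{proof}

\begin{thm}[{\cite[Theorems 6.8 and 6.9]{DE}}]\label{thm:rankE}
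We have $\rank(\EXa)=\idrank(\EXa)=r^{n-r}+\rho_r$. The number of idempotent generating sets of this size is
\[
\Lam!\,S(r^{n-r},\Lam)\,\big[(r-1)^{n-r}\Lam\big]^{\rho_r}\sum_{\Gamma\in\mathbb T_A}\ \prod_{y\in A}\lambda_y^{-d_\Gamma(y)},
\]
where $d_\Gamma(y)$ is the in-degree of $y$ in $\Gamma$.
\end{thm}

\begin{proof}
For $W\sub\EXa$, put $W_1=W\cap D$ and $W_2=W\sm D$. By Lemma~\ref{lem:gen}, $W$ generates $\EXa$ if and only if $W_1$ meets every row and column of $U1V$ and $\ol{W_2}$ generates $\Sing_A$. This forces $|W_1|\geq r^{n-r}$ and $|W_2|\geq\rho_r$.

The admissible sets $W_1$ of size $r^{n-r}$ are the sets $\set{u1v_u}{u\in U}$, where $u\mapsto v_u$ is a surjection $U\to V$. There are $\Lam!\,S(r^{n-r},\Lam)>0$ of them. By Theorem~\ref{thm:Howie}, the admissible sets $W_2$ of $\rho_r$ idempotents are obtained by choosing $\Gamma\in\mathbb T_A$, and then one element of $U\varepsilon_{xy}V$ for each edge $(x,y)$. As $\varepsilon_{xy}$ has image $A\sm\{y\}$, Lemma~\ref{lem:grid} gives $(r-1)^{n-r}\Lam/\lambda_y$ choices for that element. So the lower bound is attained by idempotents. Multiplying over the $\rho_r$ edges and summing over $\Gamma$ gives the count.
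\end{proof}

\section{Ideals of $\Reg(\TXa)$}\label{sect:ideals}

Finally we consider the sets $I^a_m=UI_mV=\set{f\in P}{\rank(f)\leq m}$. They are generated by lifting the generators of $I_m$ one fibre at a time.

\begin{thm}[{\cite[Theorem 7.4]{DE}}]\label{thm:ideals}
The non-empty ideals of $P$ form the chain $I^a_1\subset\cdots\subset I^a_r$. If $m<r$, then $I^a_m$ is generated by its idempotents of rank $m$, and
\[
\rank(I^a_m)=\idrank(I^a_m)=\begin{cases}m^{n-r}S(r,m)&\text{if }1<m<r,\\ n&\text{if }m=1.\end{cases}
\]
\end{thm}

\begin{proof}
If $f=utv$ has rank $m$, then $P\star f\star P=U(\T_At\T_A)V=I^a_m$. This gives the list of ideals. The ideal $I^a_1$ is the right zero semigroup of the $n$ constant maps, so we may assume $1<m<r$.

Suppose $f\in D^a_m$ is the product of elements $u_1t_1v_1,\ldots,u_kt_kv_k$ of $I^a_m$. Then $t=t_1\cdots t_k$ has rank $m$, so it has the same kernel as $t_1$. Hence $f=u_1tv_k$ lies in $u_1R_{t_1}V$, the $\gR^a$-class of the first factor. A generating set must therefore meet all $m^{n-r}S(r,m)$ $\gR^a$-classes of $D^a_m$.

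Conversely, let $F$ be a generating set of $I_m$ as in Theorem~\ref{thm:HM}. For $e\in F$, the rectangular band $UeV$ has $m^{n-r}$ rows, and no more columns than rows, by Lemma~\ref{lem:grid}. Choose one element in each row in such a way that every column is met. Each member of $UeV$ is then the product of a chosen element in its row and a chosen element in its column. In all we have chosen $m^{n-r}S(r,m)$ idempotents of rank $m$, and by \eqref{eq:gen} they generate $\la UFV\ra_a=UI_mV$.
\end{proof}

\end{document}
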